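\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\Nil}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\mx}{\mathfrak m}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Infinite sumsets in sparse sets of integers}
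\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every set of positive upper Banach density contains a sumset $B+C$ with $B$ and $C$ infinite. Kra, Moreira, Richter and Robertson asked whether this theorem can hold relative to an ambient set of zero Banach density, and expected that it cannot. We show that it can. More precisely:
\begin{enumerate}
\item There is a set $F\subset\N$ of zero upper Banach density such that every subset of $F$ of positive upper relative density contains, for every $k$, a shift of the set of all sums of at most $k$ distinct elements of some infinite set.
\item The counting function of $F$ may grow as slowly as one wishes.
\item The set of finite sums of distinct powers of $4$, which Hetzel used to answer a companion question, does not have this property, even for $B+C$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

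\section{Introduction}

\subsection{Infinite sumsets in dense sets and in sparse ambient sets}

Write $\N=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$. For an infinite set $F\subset\N$ and $A\subset F$, the \emph{upper} and \emph{lower densities of $A$ relative to $F$} are
\[
\overline d_F(A)=\limsup_{N\to\infty}\frac{|A\cap[N]|}{|F\cap[N]|},\qquad
\underline d_F(A)=\liminf_{N\to\infty}\frac{|A\cap[N]|}{|F\cap[N]|}.
\]
The \emph{upper Banach density} of $F$ is
\[
d^*(F)=\lim_{N\to\infty}\max_{u\ge0}\frac{|F\cap(u+[N])|}{N}.
\]

Moreira, Richter and Robertson \cite{MRR} proved Erd\H os's conjecture that a set $A$ with $d^*(A)>0$ contains $B+C$ for some infinite $B,C\subset\N$. Together with Kra, they went on to find sums of $k$ infinite sets \cite{KMRR1} and shifts of $\{b+b':b,b'\in B,\ b\ne b'\}$ \cite{KMRR2}. All these patterns are covered by their density finite sums theorem. To state it, put
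\[
\mathrm{FS}_k(B)=\Big\{\sum_{b\in J}b\ :\ J\subset B,\ 1\le|J|\le k\Big\}.
\]

\begin{theorem}[\cite{KMRR4}]\label{thm:dense}
If $d^*(A)>0$ and $k\in\N$, then $t+\mathrm{FS}_k(B)\subset A$ for some integer $t\ge0$ and some infinite $B\subset\N$.
\end{theorem}

These results have since been extended to further patterns and to other groups; see for example \cite{HKR,AJS,LS}.

For finite patterns, positive density can often be replaced by positive density inside a suitable sparse set. Szemer\'edi's theorem, for instance, holds relative to the primes \cite{GT08} and relative to sparse random sets \cite{CG,Sch}. Infinite sumsets behave differently. A set containing $B+C$ has a nonzero difference that occurs infinitely often, whereas the primes have a relatively dense subset whose gaps tend to infinity. This led to the following question, which we quote in the form given in \cite{Het}.

\begin{question}[{\cite[Question 4.7]{KMRR3}}]\label{q:main}
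Is there a set $F\subset\N$ with $d^*(F)=0$ such that every $A\subset F$ with $\underline d_F(A)>0$ contains $B+C$ for some infinite $B,C\subset\N$?
\end{question}

On the evidence of the primes and of the sums of two squares, Kra, Moreira, Richter and Robertson expected a negative answer. Their Question 4.8 proposed a way to obtain it, by passing to a relatively dense subset in which all but finitely many differences are rare. Hetzel \cite{Het} showed that this is not always possible, and noted that Question \ref{q:main} remained open. It is not among the twenty problems from \cite{KMRR3} treated by Li and Su \cite{LS}.

\subsection{A relative density finite sums theorem}

Our main result answers Question \ref{q:main} positively. It needs only positive \emph{upper} relative density, it gives the full conclusion of Theorem \ref{thm:dense}, and the ambient set can be arbitrarily thin. Recall that a set is \emph{thick} if it contains arbitrarily long intervals.

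\begin{Maintheorem}\label{thm:A}
There exists an infinite set $F\subset\N$ with $d^*(F)=0$ having the following property. For every $A\subset F$ with $\overline d_F(A)>0$ and every $k\in\N$, there are an integer $t\ge0$ and an infinite set $B\subset\N$ such that
\[
t+\mathrm{FS}_k(B)\subset A.
\]
Moreover, given a thick set and a function $\omega:\N\to\N$ tending to infinity, $F$ can be chosen inside the thick set and with $|F\cap[N]|\le\omega(N)$ for all $N$.
\end{Maintheorem}

Splitting $B$ into $k$ infinite parts and adding $t$ to one of them, we see that $A$ contains $B_1+\cdots+B_k$ with every $B_j$ infinite. The case $k=2$ is Question \ref{q:main}.

The set $F$ is a union of translates of finite blocks $F_1,F_2,\ldots$. Each block is a union of translates of the previous one, so finite patterns repeat with positive frequency. At the same time, each block is extremely Gowers uniform at its own scale. Theorem \ref{thm:A} follows from a result about all sets of this kind (Proposition \ref{prop:general}).

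We choose the elements of $B$ one at a time, keeping a certain multilinear form positive. This scheme is modelled on the progressive measures of \cite{KMRR4}, as are the form itself and the way Szemer\'edi's theorem enters. Two other ingredients of \cite{KMRR4} are not available to us. First, a set of zero Banach density has measure zero for every invariant mean, so the structure theory of ergodic systems does not apply. Second, a subset of zero relative density can be deleted from $A$ at no cost, so we are not free to move to rare windows on which $A$ looks ergodic.

Their place is taken by a structure theorem (Proposition \ref{prop:structure}), which we prove by maximizing one bounded function over the blocks that occur with positive relative density. It models a subset of $F$, on most of the blocks selected in this way, by a single nilsequence defined on all of $\Z$. The model is then exploited through Gowers norm estimates in the manner of Green and Tao \cite{GT08,GT10}.

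\subsection{Repetition alone is not enough}

Up to one element, Hetzel's example is the set $F_{\mathrm{IP}}$ of finite sums of distinct terms of the sequence $4,4^2,4^3,\ldots$. Every finite pattern in $F_{\mathrm{IP}}$ repeats with positive relative frequency, which makes it a natural candidate for Question \ref{q:main}. Our second result rules it out, and shows that some further property of the blocks is needed.

\begin{Maintheorem}\label{thm:B}
For every $\epsilon>0$ there is $A\subset F_{\mathrm{IP}}$ with $\underline d_{F_{\mathrm{IP}}}(A)\ge1-\epsilon$ that contains no sumset $B+C$ with $B,C\subset\N$ infinite.
\end{Maintheorem}

\medskip
\textbf{Outline of the paper.}
Section \ref{sec:prelim} collects what we need about Gowers norms and nilsequences. The ambient set is constructed in Section \ref{sec:construction}, and the structure theorem is proved in Section \ref{sec:structure}. Sections \ref{sec:proofA} and \ref{sec:proofB} contain the proofs of Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:questions} lists some open questions. Two Cauchy--Schwarz estimates are deferred to Appendix \ref{sec:appendix}.

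\section{Preliminaries}\label{sec:prelim}

Intervals are intervals of integers unless they describe the range of a function or a real parameter. All functions are real valued, and $\E$ denotes the average over a finite set. We write $T^hf(n)=f(n+h)$. A \emph{mean} is a positive linear functional $\lambda$ on $\ell^\infty(\Z)$ with $\lambda(1)=1$; it need not be shift invariant. Every $f\in\ell^\infty(\Z)$ extends continuously to the space $\beta\Z$ of ultrafilters, and we write $f(x)$ for its value at $x\in\beta\Z$. Translation by $h\in\Z$ extends to a homeomorphism $x\mapsto x+h$ of $\beta\Z$.

\subsection{Gowers norms}

For a prime $p$ and $f:\Z_p\to\R$, where $\Z_p=\Z/p\Z$, let
\[
\norm f_{U^s}=\Big(\E_{x\in\Z_p}\E_{h\in\Z_p^s}\prod_{\alpha\in\{0,1\}^s}f(x+\alpha\cdot h)\Big)^{1/2^s}.
\]
These quantities are nondecreasing in $s$, and are norms for $s\ge2$. For finitely supported $f:\Z\to\R$, $s\ge2$ and $L\in\N$, let
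\[
\norm f_{s,L}=\Big(L^{-s-1}\sum_{x\in\Z}\sum_{h\in\Z^s}\prod_{\alpha\in\{0,1\}^s}f(x+\alpha\cdot h)\Big)^{1/2^s}.
\]
If $f$ is supported on an interval of length at most $p/2$ and is viewed as a function on $\Z_p$, then
\begin{equation}\label{eq:norms}
\norm f_{U^s}=(L/p)^{(s+1)/2^s}\norm f_{s,L}.
\end{equation}
Thus $\norm\cdot_{s,L}$ is a translation invariant norm. Also $\norm{1_{[0,L)}}_{s,L}\le1$, and $|f|\le g$ implies $\norm f_{s,L}\le\norm g_{s,L}$.

We use the following form of the generalized von Neumann theorem of \cite{GT08}. It is suited to majorants whose Gowers distance from $1$ is much smaller than the reciprocal of their maximum, a regime also considered in \cite{CFZ}. This lemma and the next are proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:gvn}
For every $s\ge1$ there are $C_s\ge1$ and $c_s\in(0,1]$ such that the following holds. Let $\ell_0,\ldots,\ell_s:\Z_p^2\to\Z_p$ be pairwise linearly independent linear forms, and let $R\ge1$. Let $f_j,\mu_j$ be functions on $\Z_p$ with $|f_0|\le R$, and with $|f_j|\le\mu_j\le R$ and $\norm{\mu_j-1}_{U^s}\le\eta$ for $1\le j\le s$. Then
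\[
\Big|\E_{z\in\Z_p^2}\prod_{j=0}^sf_j(\ell_j(z))\Big|\le\norm{f_0}_{U^s}+C_sR^{C_s}\eta^{c_s}.
\]
\end{lemma}

\begin{lemma}\label{lem:W}
Let $p>k\ge2$, $R\ge1$ and $\mu:\Z_p\to[0,R]$. For $r\in\Z_p^k$ put $W_r(h)=\prod_{j=1}^k\mu(r_j+jh)$. Then
\[
\E_{r\in\Z_p^k}\norm{W_r-1}_{U^k}\le kR^k\norm{\mu-1}_{U^{k+1}}.
\]
\end{lemma}

\subsection{Nilsequences}

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup, equipped with a smooth Riemannian metric. A \emph{nilsequence} is a sequence $\psi(n)=\Phi(g^nz)$, $n\in\Z$, with $g\in G$, $z\in X$ and $\Phi:X\to\R$ continuous. The set $\Nil$ of all nilsequences is an algebra. It is closed under composition with continuous functions $\R\to\R$ and under the substitutions $n\mapsto an+b$ with $a,b\in\Z$.

A \emph{bounded family} is the set $\K$ of all sequences $\Phi(g^nz)$ on a fixed nilmanifold, where $g$ and $z$ are arbitrary, $|\Phi|\le1$, and the Lipschitz constant of $\Phi$ is at most a fixed number. It is invariant under shifts and under $\chi\mapsto-\chi$.

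We rely on the following known facts.

\begin{itemize}
\item[(N1)] If $\psi_j\in\Nil$ and $\ell_j:\Z^d\to\Z$ are affine maps, then the averages of a finite product $\Theta=\prod_j\psi_j\circ\ell_j$ converge along every F\o lner sequence in $\Z^d$, to a limit $\M(\Theta)$ that does not depend on the sequence \cite{Lei}. We indicate the averaged variables by subscripts. In particular, for $d=1$ and $d=2$ respectively,
\[
\E_{n\in[u,u+L)}\Theta(n)\to\M(\Theta),\qquad \E_{n\in[u,u+L)}\M_m\Theta(n,m)\to\M(\Theta)
\]
as $L\to\infty$, uniformly in $u$.

\item[(N2)] A pointwise limit of members of a bounded family is a nilsequence. Indeed, the $\Gamma$-valued polynomial sequences are cocompact in the group of polynomial sequences in $G$ adapted to the lower central series. Together with the Arzel\`a--Ascoli theorem, this shows that the limit is $\Phi(g(n)\Gamma)$ with $g(\cdot)$ polynomial, and such a sequence is a nilsequence on a larger nilmanifold. Both facts are in \cite[Appendix C]{GTZ}.

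\item[(N3)] Translations of nilmanifolds are distal, so by Ellis's theorem their enveloping semigroups are groups (see \cite{HK18}). Hence for all $g\in G$ and $y\in\beta\Z$, the map $z\mapsto\lim_{n\to y}g^nz$ is a bijection of $X$.

\item[(N4)] For every bounded family $\K$ and $\epsilon>0$ there are $s\ge2$ and $\eta>0$ such that if $f$ is supported on $[0,L)$, $\sum_n|f(n)|\le2L$ and $\norm f_{s,L}\le\eta$, then $|L^{-1}\sum_nf(n)\chi(n)|\le\epsilon$ for all $\chi\in\K$ \cite[Corollary 11.6]{GT10}.

\item[(N5)] For all $q\in\N$ and $\alpha>0$ there is $c(q,\alpha)>0$ such that every $w\in\Nil$ with $0\le w\le1$ and $\M(w)\ge\alpha$ satisfies $\M_{m,e}\prod_{a=0}^qw(m+ae)\ge c(q,\alpha)$. This follows from Szemer\'edi's theorem in Varnavides's counting form \cite{Sze,Var}, applied to $\{w\ge\alpha/2\}$.
\end{itemize}

Finally, we need the inverse theorem of Green, Tao and Ziegler \cite{GTZ} for unbounded functions. We quote the version of Dodos and Kanellopoulos, which refines \cite[Proposition 10.1]{GT10}. The finite list of nilmanifolds in their statement is replaced here by its product.

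\begin{theorem}[{\cite[Theorem 5.1]{DK}}]\label{thm:inverse}
Let $s\ge2$, $C\ge20$ and $\epsilon>0$. There are $\eta,c>0$ and a bounded family $\K$ such that the following holds for all large $L$ and all primes $p\in[CL,2CL]$. Suppose that $\mu:\Z_p\to[0,\infty)$ satisfies $\norm{\mu-1}_{U^{2s}}\le\eta$, that $f$ is supported on $[0,L)$ with $|f|\le\mu$ there, and that $\norm f_{s,L}\ge\epsilon$. Then $L^{-1}\sum_nf(n)\chi(n)\ge c$ for some $\chi\in\K$.
\end{theorem}

\section{Uniform towers and the ambient set}\label{sec:construction}

\subsection{The construction}

A block is made by repeating the previous block periodically in a long run, and then placing many such runs at random. This resembles Ornstein's cutting and stacking with random spacers \cite{Orn}.

\begin{definition}\label{def:tower}
A \emph{uniform tower} consists of positive integers $L_i,q_i$ ($i\ge0$) with $L_0=1$, and nonempty finite sets $C_i\subset\Z$ ($i\ge1$), satisfying (T1) and (T2) below. Here $F_0=\{0\}$,
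\[
D_{i+1}=C_{i+1}+\{0,L_i,\ldots,(q_i-1)L_i\},\qquad F_{i+1}=D_{i+1}+F_i,
\]
and $I_i=[0,L_i)$, $\rho_i=|F_i|/L_i$, $\nu_i=\rho_i^{-1}1_{F_i}$.
\begin{itemize}
\item[(T1)] The intervals $c+[0,2q_iL_i)$, $c\in C_{i+1}$, are disjoint and contained in $I_{i+1}$.
\item[(T2)] For $2\le s\le i$,
\[
\norm{\nu_i-1_{I_i}}_{s,L_i}\le\rho_i^{\,i}\qquad\text{and}\qquad
\Big\lVert\frac{L_i}{|D_i|}1_{D_i}-1_{I_i}\Big\rVert_{s,L_i}\le\rho_i^{\,i}.
\]
\end{itemize}
A set $F$ is \emph{built on the tower} if $F=\bigcup_{i\ge1}(V_i+F_i)$, where each $V_i$ is a finite set of positive multiples of $L_{i+1}$ and
\begin{itemize}
\item[(T3)] $|V_i|\ge i|F_{i+1}|$, \quad $\max V_i\le q_{i+1}L_{i+1}/i$, \quad $\min V_{i+1}\ge\max V_i+L_i$.
\end{itemize}
The sets $v+F_i$ with $v\in V_i$ are the \emph{pieces of level $i$}.
\end{definition}

By (T1), we have $F_i\subset I_i$, every element of $F_i$ is uniquely a sum $d_i+\cdots+d_1$ with $d_j\in D_j$, and $\rho_i\le2^{-i}$. By (T3), the pieces lie in disjoint intervals, and $q_i$ and $|F_i|$ tend to infinity.

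Theorem \ref{thm:A} is the combination of the next two propositions.

\begin{proposition}\label{prop:exist}
Given a thick set and a function $\omega:\N\to\N$ tending to infinity, there is a set $F$, built on a uniform tower, that lies in the thick set and satisfies $|F\cap[N]|\le\omega(N)$ for all $N$.
\end{proposition}

\begin{proposition}\label{prop:general}
Let $F$ be built on a uniform tower. Then $d^*(F)=0$, and for every $A\subset F$ with $\overline d_F(A)>0$ and every $k\in\N$ there are $t\ge0$ and an infinite $B\subset\N$ with $t+\mathrm{FS}_k(B)\subset A$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We first show that, given $L_i$, $F_i$ and any value of $q_i$, there are $L_{i+1}$ and $C_{i+1}$ satisfying (T1) and (T2). Put $K=q_iL_i$. Let $(X_n)$ be independent uniform random bits, and let
\[
Y_n=X_n\prod_{0<a<2K}(1-X_{n+a}),\qquad C=\{n\in[0,L-2K]:Y_n=1\}.
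\]
Distinct elements of $C$ differ by at least $2K$. The variables $Y_n$ have mean $\pi=2^{-2K}$, and are independent when their indices differ pairwise by at least $2K$. Only $O_{K,s}(L^s)$ of the $s$-dimensional parallelepipeds in $[0,L)$ have two vertices closer than $2K$. So the expectation of $\norm{1_C-\pi1_{[0,L-2K]}}_{s,L}^{2^s}$ is $O_{K,s}(1/L)$.

We can therefore choose $C=C(L)$ such that $\norm{1_C-\pi1_{[0,L)}}_{s,L}\to0$ as $L\to\infty$, for $2\le s\le i+2$. Then $|C|/L\to\pi$, by \eqref{eq:norms} and $\norm\cdot_{U^1}\le\norm\cdot_{U^2}$. For any fixed nonempty $J\subset[0,K)$, the sets $C+a$ with $a\in J$ are disjoint, and the triangle inequality gives
\[
\Big\lVert\frac L{|C+J|}1_{C+J}-1_{[0,L)}\Big\rVert_{s,L}\to0,\qquad \frac{|C+J|}L\to\pi|J|>0.
\]
Apply this to $J=\{0,L_i,\ldots,(q_i-1)L_i\}$ and to the sum of this set with $F_i$. For large $L$, the choice $L_{i+1}=L$, $C_{i+1}=C$ satisfies (T1) and (T2).

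Now take $q_0=q_1=1$, which gives $F_1$ and $F_2$. Suppose that $i\ge1$ and that $F_{i+1}$ and $V_1,\ldots,V_{i-1}$ have been chosen. Let $V_i$ consist of $i|F_{i+1}|$ positive multiples $v$ of $L_{i+1}$ for which $v+I_i$ lies in the thick set. Take them so large that $\min V_i\ge\max V_{i-1}+L_{i-1}$ if $i\ge2$, and that $\omega(N)\ge\sum_{j\le i}|V_j||F_j|$ for all $N\ge\min V_i$. Then choose $q_{i+1}\ge i\max V_i/L_{i+1}$ and construct $F_{i+2}$. The resulting set $F$ has all the required properties.
\end{proof}

\subsection{Density along pieces}

From now until the end of Section \ref{sec:proofA}, $F$ is built on a uniform tower. For $S\subset\Z$, define
\[
\delta(S)=\limsup_{i\to\infty}\max_{v\in V_i}\frac{|S\cap(v+F_i)|}{|F_i|}.
\]
If $n=v+d_N+\cdots+d_1$ lies in a piece of level $N\ge i$, put
\[
r_i(n)=d_i+\cdots+d_1\in F_i,\qquad u_i(n)=n-r_i(n).
\]
We call $u_i(n)+F_i$ the \emph{$i$-block} of $n$. For fixed $i$, it is defined for all but finitely many $n\in F$.

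\begin{lemma}\label{lem:delta}
We have $d^*(F)=0$. If $A\subset F$ and $\overline d_F(A)>0$, then $\delta(A)>0$.
\end{lemma}

\begin{proof}
The intervals $u+I_i$ belonging to distinct $i$-blocks $u+F_i$ are disjoint. Hence an interval of length $N$ contains at most $\rho_iN+O_i(1)$ elements of $F$, and $d^*(F)\le\rho_i\le2^{-i}$ for every $i$.

Suppose that $\delta(A)=0$, and let $\min V_i\le N<\min V_{i+1}$ with $i\ge2$. Then $F\cap[N]$ consists of complete pieces and of part of at most one further piece. The complete pieces contain $o(|F\cap[N]|)$ elements of $A$. By (T3), the remaining part has size at most $|F_i|\le|V_{i-1}|/(i-1)\le|F\cap[N]|/(i-1)$. Thus $\overline d_F(A)=0$.
\end{proof}

Condition (T2) implies that the blocks do not correlate with nilsequences.

\begin{lemma}\label{lem:orth}
Let $\psi\in\Nil$ and let $\K$ be a bounded family. As $i\to\infty$,
\[
L_i^{-1}\sum_n(\nu_i-1_{I_i})(n)\,\psi(u+n)\chi(n)\to0
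\qquad\text{and}\qquad \E_{d\in D_i}\psi(u+d)\to\M(\psi),
\]
uniformly in $u\in\beta\Z$ and $\chi\in\K$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $u\in\Z$. By uniform approximation and scaling we may assume that $\psi$ lies in a bounded family. Then all products $T^u\psi\cdot\chi$ lie in one bounded family on a product nilmanifold. Both claims now follow from (T2), (N4) and (N1).
\end{proof}

\section{A structure theorem}\label{sec:structure}

Fix $k\ge2$. For each $i$, choose a prime $p_i\in[20kL_i,40kL_i]$. Let $\tilde\nu_i:\Z_{p_i}\to[0,\rho_i^{-1}]$ equal $\nu_i$ on $I_i$ and $1$ elsewhere. By (T2) and \eqref{eq:norms},
\begin{equation}\label{eq:nutilde}
\norm{\tilde\nu_i-1}_{U^s}\le\rho_i^{\,i}\qquad(2\le s\le i).
\end{equation}
For $S\subset\Z$ and a nilsequence $\psi$ with $0\le\psi\le1$, the quantity
\[
\err_i^{S,\psi}(u)=\norm{\nu_i\cdot T^u1_S-1_{I_i}\cdot T^u\psi}_{k,L_i}
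\]
measures how well $\psi$ models $S$ on $u+F_i$. For $i\ge k$ it is at most $3$, by (T2). It depends continuously on finitely many values $1_S(u+n)$ and $\psi(u+n)$, so the same formula gives its extension to $u\in\beta\Z$.

\begin{proposition}\label{prop:structure}
Let $A\subset F$ satisfy $\delta(A)>0$, and let $\cS$ be a countable nonempty family of subsets of $\Z$. There are means $\lambda_0,\lambda_1,\ldots$ with the following properties.
\begin{enumerate}
\item $\lambda_i(f)=\lambda_{i+1}(\E_{d\in D_{i+1}}T^df)$ for all $i\ge0$ and $f\in\ell^\infty(\Z)$.
\item $\lambda_0(1_A)>0$, and every $S\subset\Z$ with $\lambda_0(1_S)>0$ has $\delta(S)>0$.
\item For every $S\in\cS$ and $\epsilon>0$ there is $\psi\in\Nil$ with $0\le\psi\le1$ such that
\[
|\lambda_0((1_S-\psi)\chi)|\le\epsilon\ \text{ for all }\chi\in\Nil\text{ with }|\chi|\le1,
\qquad\limsup_{i\to\infty}\lambda_i(\err_i^{S,\psi})\le\epsilon.
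\]
\end{enumerate}
\end{proposition}

We call $\psi$ as in (3) an \emph{$\epsilon$-model} of $S$. One should think of $\lambda_0$ as the law of a random element of $F$, and of $\lambda_i$ as the law of the origin $u$ of its $i$-block $u+F_i$.

\subsection{Maximal block averages}

Let $\Omega$ be the set of ultrafilters on $\Z$ all of whose members $S$ have $\delta(S)>0$. It is closed in $\beta\Z$. The sets with $\delta(S)=0$ form an ideal, so every $S$ with $\delta(S)>0$ belongs to some $x\in\Omega$.

Every $x\in\Omega$ contains all cofinite subsets of $F$. Hence $r_i$ is constant on some member of $x$. We denote this constant by $r_i(x)$, and put $u_i(x)=x-r_i(x)$. The function $r_i$ is locally constant on $\Omega$, so $\Omega_i=u_i(\Omega)$ is compact. We claim that
\begin{equation}\label{eq:Omega}
\Omega_i+F_i=\Omega\qquad\text{and}\qquad\Omega_{i+1}+D_{i+1}=\Omega_i.
\end{equation}
Indeed, let $x\in\Omega$, $r\in F_i$ and $S\in u_i(x)+r$. The set $S'=\{n:r_i(n)=r_i(x),\ u_i(n)+r\in S\}$ belongs to $x$. The map $n\mapsto u_i(n)+r$ sends $S'$ injectively into $S$ and preserves pieces, so $\delta(S)\ge\delta(S')>0$. This proves the first identity. The second follows, because
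\[
u_j(u+d_i+\cdots+d_1)=u+d_i+\cdots+d_{j+1}\qquad(u\in\Omega_i,\ j\le i).
\]

For $f\in\ell^\infty(\Z)$, define
\[
\Av_if=\E_{r\in F_i}T^rf,\qquad \mx_i(f)=\max_{u\in\Omega_i}\Av_if(u),\qquad\mx(f)=\lim_{i\to\infty}\mx_i(f).
\]
The limit exists because $\mx_i(f)$ is nonincreasing in $i$, by \eqref{eq:Omega}. The functional $\mx$ is monotone, and $\mx(f+a)=\mx(f)+a$ for constants $a$.

The inverse theorem produces nilsequences that vary from block to block. The next lemma replaces them by a single one. Distality is used for a similar purpose in \cite{HK09,Host}.

\begin{lemma}\label{lem:descent}
Let $f,e\in\ell^\infty(\Z)$, let $a\in\R$, and let $\K$ be a bounded family. Suppose that for infinitely many $i$ there are $x_i\in\Omega_i$ and $\chi_i\in\K$ with
\[
\E_{r\in F_i}\big(f(x_i+r)+e(x_i+r)\chi_i(r)\big)\ge a.
\]
Then $\mx(f+e\chi)\ge a$ for some $\chi\in\Nil$ with $|\chi|\le1$.
\end{lemma}

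\begin{proof}
Fix such an $i$. By the pigeonhole principle, we can choose $d_i\in D_i,\ldots,d_1\in D_1$ in turn so that, for every $j\le i$, the average of the summand over $r\in d_i+\cdots+d_{j+1}+F_j$ is at least $a$. Put $r^*=d_i+\cdots+d_1$, $y_i=x_i+r^*\in\Omega$ and $\chi_i'=T^{r^*}\chi_i\in\K$. For every $j\le i$, the pair $(y,\chi')=(y_i,\chi_i')$ satisfies
\begin{equation}\label{eq:closed}
\E_{h\in F_j-r_j(y)}\big(f(y+h)+e(y+h)\chi'(h)\big)\ge a.
\end{equation}
For fixed $j$, this is a closed condition on the compact space $\Omega\times[-1,1]^\Z$. So a cluster point $(y,\chi')$ of these pairs satisfies \eqref{eq:closed} for all $j$.

By (N2), $\chi'(h)=\Phi(g^hz)$ is a nilsequence, and by truncation we may assume that $|\Phi|\le1$. By (N3) there is $z_0$ with $\lim_{n\to y}g^nz_0=z$. The nilsequence $\chi(n)=\Phi(g^nz_0)$ satisfies $\chi(y+h)=\chi'(h)$ for all $h\in\Z$. Thus \eqref{eq:closed} says that $\Av_j(f+e\chi)(u_j(y))\ge a$ for every $j$.
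\end{proof}

\subsection{Proof of the structure theorem}

We handle all the sets in $\cS$ at once through a rapidly convergent series of quadratic perturbations, as in the variational principle of Borwein and Preiss \cite{BP}.

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Write $\alpha=\delta(A)$. For each $i$, the set $A_i=\{n:\Av_i1_A(u_i(n))\ge\alpha/2\}$ has $\delta(A_i)\ge\alpha/2$. So it belongs to some $x\in\Omega$, and therefore $\mx(1_A)\ge\alpha/2$.

\smallskip
\noindent\textbf{Step 1: the function to be maximized.}
Let $S_1,S_2,\ldots$ list the members of $\cS$, each infinitely often. Put $\theta_l=\alpha/(8\cdot l!)$, so that $\sum_{l\ge1}\theta_l\le\alpha/4$ and $\sum_{l'>l}\theta_{l'}\le\theta_l/l$. Starting from $\varphi_0=1_A$, define
\[
e_l=1_{S_l}-\psi_l,\qquad\varphi_l=\varphi_{l-1}-\theta_le_l^2,
\]
where $\psi_l\in\Nil$ is chosen so that
\begin{equation}\label{eq:choice}
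\mx(\varphi_l)\ge\sup_{\psi\in\Nil}\mx\big(\varphi_{l-1}-\theta_l(1_{S_l}-\psi)^2\big)-\theta_l/l.
\end{equation}
Truncating $\psi_l$ to $[0,1]$ can only increase $\varphi_l$, so we may assume that $0\le\psi_l\le1$. The uniform limit $\varphi=\lim\varphi_l$ satisfies
\[
1_A-\alpha/4\le\varphi\le1_A,\qquad\varphi\le\varphi_l\le\varphi+\theta_l/l.
\]
Let $c>0$, and let $\chi\in\Nil$ with $|\chi|\le1$. Then
\[
\varphi+2c\theta_le_l\chi-c^2\theta_l\le\varphi_{l-1}-\theta_l(e_l-c\chi)^2.
\]
Applying \eqref{eq:choice} with $\psi=\psi_l+c\chi$, we obtain
\begin{equation}\label{eq:star}
\mx(\varphi+2c\theta_le_l\chi)\le\mx(\varphi)+\theta_l(c^2+2/l).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the means.}
For each $N$, choose $x_N\in\Omega_N$ with $\Av_N\varphi(x_N)=\mx_N(\varphi)$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$, and put
\[
\lambda_i(f)=\lim_{N\to\mathcal U}\ \E_{d\in D_N+\cdots+D_{i+1}}f(x_N+d).
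\]
Property (1) is clear, and it gives $\lambda_0(f)=\lambda_i(\Av_if)$. By \eqref{eq:Omega}, we have $\lambda_i(f)\le\max_{\Omega_i}f$. Hence
\begin{equation}\label{eq:lambda}
\lambda_0(f)\le\mx(f)\ \text{ for all }f,\qquad\lambda_0(\varphi)=\mx(\varphi).
\end{equation}
It follows that $\lambda_0(1_A)\ge\mx(\varphi)\ge\alpha/4$. If $\lambda_0(1_S)>0$, then $S$ belongs to some element of $\Omega_0=\Omega$, so $\delta(S)>0$. This proves (2).

By \eqref{eq:star} and \eqref{eq:lambda}, we have $2c\lambda_0(e_l\chi)\le c^2+2/l$. Taking $c=\sqrt{2/l}$ and using both $\chi$ and $-\chi$, we get
\begin{equation}\label{eq:weak}
|\lambda_0(e_l\chi)|\le\sqrt{2/l}\qquad(\chi\in\Nil,\ |\chi|\le1).
\end{equation}

\smallskip
\noindent\textbf{Step 3: nearly maximal blocks are well modelled.}
Let $S\in\cS$ and $\epsilon>0$. Apply Theorem \ref{thm:inverse} to $f/2$, with $s=k$, $C=20k$ and $\mu=(\tilde\nu_i+1)/2$. By \eqref{eq:nutilde}, there are $c>0$ and a bounded family $\K$, depending only on $k$ and $\epsilon$, such that for all large $i$,
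\begin{equation}\label{eq:inv}
|f|\le\nu_i+1_{I_i},\quad\norm f_{k,L_i}\ge\epsilon\quad\Longrightarrow\quad
L_i^{-1}\sum_nf(n)\chi(n)\ge2c\ \text{ for some }\chi\in\K.
\end{equation}
Choose $l$ with $S_l=S$ and $2/l\le\min(\epsilon^2,c^2/2)$. We show that $\psi_l$ is an $\epsilon$-model of $S$. The first requirement holds by \eqref{eq:weak}. Write $\err_i=\err_i^{S,\psi_l}$ and $\gamma=c^2\theta_l/4$.

\smallskip
\noindent\textbf{Claim:} For all large $i$, no $u\in\Omega_i$ satisfies both $\err_i(u)\ge\epsilon$ and $\Av_i\varphi(u)\ge\mx(\varphi)-\gamma$.
\smallskip

Suppose that such a $u$ exists for infinitely many $i$. The function whose norm is $\err_i(u)$ can be written as
\[
n\mapsto\nu_i(n)e_l(u+n)+(\nu_i-1_{I_i})(n)\psi_l(u+n).
\]
By \eqref{eq:inv} and Lemma \ref{lem:orth}, if $i$ is large then $\E_{r\in F_i}e_l(u+r)\chi_i(r)\ge c$ for some $\chi_i\in\K$. Lemma \ref{lem:descent}, with $f=\varphi$ and $e=2c\theta_le_l$, now gives $\chi\in\Nil$ with $|\chi|\le1$ and
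\[
\mx(\varphi+2c\theta_le_l\chi)\ge\mx(\varphi)-\gamma+2c^2\theta_l=\mx(\varphi)+\tfrac74c^2\theta_l.
\]
By \eqref{eq:star}, the left side is at most $\mx(\varphi)+\frac32c^2\theta_l$. This contradiction proves the claim.

Since $\err_i\le3$ and $\mx_i(\varphi)\ge\mx(\varphi)$, the claim shows that for large $i$,
\[
\err_i\le\epsilon+3\gamma^{-1}\big(\mx_i(\varphi)-\Av_i\varphi\big)\qquad\text{on }\Omega_i.
\]
Applying $\lambda_i$ gives $\lambda_i(\err_i)\le\epsilon+3\gamma^{-1}(\mx_i(\varphi)-\mx(\varphi))$, and the right side tends to $\epsilon$.
\end{proof}

\section{Transference and proof of Theorem \ref{thm:A}}\label{sec:proofA}

It remains to prove the second assertion of Proposition \ref{prop:general}. Let $A\subset F$ with $\overline d_F(A)>0$, and assume without loss of generality that $k\ge2$. Let $\cS$ be the countable family of all finite intersections of translates of $A$. By Lemma \ref{lem:delta}, Proposition \ref{prop:structure} applies, and we fix the means $\lambda_i$ that it provides. Implied constants in this section depend only on $k$.

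We note two consequences of Proposition \ref{prop:structure}(1). First, $\lambda_i(f)=\lambda_N(\E_{d\in D_N}T^df')$ for $N>i$, where $f'$ is an average of shifts of $f$. Letting $N\to\infty$ and using Lemma \ref{lem:orth}, we get
\begin{equation}\label{eq:equi}
\lambda_i(\psi)=\M(\psi)\qquad(\psi\in\Nil).
\end{equation}
Second, $D_{j+1}$ is a disjoint union of progressions of length $q_j$ and step $L_j$. Taking $N=j+1$, we get
\begin{equation}\label{eq:period}
|\lambda_i(T^vf)-\lambda_i(f)|\le\frac{2v}{q_jL_j}\norm f_\infty\qquad(j\ge i,\ v\in L_j\N).
\end{equation}

\subsection{A multilinear form}

The uniform closure of $\Nil$ is the algebra of continuous functions on a compact Hausdorff space $Z$. The shift $T$ acts on $Z$, and $\M$ defines an invariant Radon probability measure on it. We write $\norm\cdot_1$ for the norm of $L^1(Z)$. Every element of $L^\infty(Z)$ is an $L^1$-limit of nilsequences that obey the same upper and lower bounds.

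For $f\in\ell^\infty(\Z)$ and $\psi\in\Nil$, \eqref{eq:equi} gives $|\lambda_i(f\psi)|\le\norm f_\infty\norm\psi_1$. So there is a unique $P_if\in L^\infty(Z)$ with
\[
\int_ZP_if\cdot\psi=\lambda_i(f\psi)\qquad(\psi\in\Nil).
\]
The operator $P_i$ is linear and positive, $P_i1=1$, and $P_i(f\psi)=\psi P_if$ for $\psi\in\Nil$. If $\psi$ is an $\epsilon$-model of $S$, then $\norm{P_01_S-\psi}_1\le\epsilon$. Since $\lambda_0(f\psi)=\E_{r\in F_i}\lambda_i(T^rf\cdot T^r\psi)$, we have
\begin{equation}\label{eq:P}
P_0f=\E_{r\in F_i}T^{-r}P_iT^rf.
\end{equation}

For $G_1,\ldots,G_k\in\Nil$, put $[G_1,\ldots,G_k]=\M_m\prod_{j=1}^kG_j(jm)$. As $\M_m|G(jm)|\le j\norm G_1$, we have
\begin{equation}\label{eq:bracket}
\big|[G_1,\ldots,G_k]\big|\le k\norm{G_j}_1\prod_{j'\ne j}\norm{G_{j'}}_\infty\qquad(1\le j\le k).
\end{equation}
By bounded approximation in $L^1$, the bracket extends to a multilinear form on $L^\infty(Z)^k$ satisfying \eqref{eq:bracket}. It is nonnegative when all its entries are, and
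\begin{equation}\label{eq:invariance}
[T^hG_1,T^{2h}G_2,\ldots,T^{kh}G_k]=[G_1,\ldots,G_k]\qquad(h\in\Z).
\end{equation}

\begin{lemma}\label{lem:t}
There is $t\ge0$ with $[T^tP_01_A,\ldots,T^tP_01_A]>0$.
\end{lemma}

\begin{proof}
Let $\alpha=\lambda_0(1_A)$, and let $c=c(k,\alpha/2)$ be as in (N5). Take an $\epsilon$-model $\psi$ of $A$ with $\epsilon\le\min(\alpha/2,c/(4k^2))$. Then $\M(\psi)\ge\alpha/2$, so $\M_{t,m}\prod_{j=1}^k\psi(t+jm)\ge c$. By (N1), some $t\ge0$ has $[T^t\psi,\ldots,T^t\psi]\ge c/2$. By \eqref{eq:bracket}, replacing $\psi$ by $P_01_A$ changes this by at most $k^2\epsilon\le c/4$.
\end{proof}

Fix this $t$. For $f_1,\ldots,f_k\in\ell^\infty(\Z)$, $i\ge0$ and $r\in\Z^k$, define
\begin{align*}
\sigma(f_1,\ldots,f_k)&=[T^tP_0f_1,\ldots,T^tP_0f_k],\\
\sigma_{i,r}(f_1,\ldots,f_k)&=[T^{t-r_1}P_if_1,\ldots,T^{t-r_k}P_if_k].
\end{align*}
By \eqref{eq:P} and \eqref{eq:invariance},
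\begin{equation}\label{eq:sigma}
\sigma(f_1,\ldots,f_k)=\E_{r\in F_i^k}\,\sigma_{i,r}(T^{r_1}f_1,\ldots,T^{r_k}f_k),\qquad
\sigma_{i,r+(h,2h,\ldots,kh)}=\sigma_{i,r}.
\end{equation}

We also regard $\sigma_{i,r}$ as a linear functional on the functions of $u=(u_1,\ldots,u_k)\in\Z^k$ that are finite sums of products $f_1(u_1)\cdots f_k(u_k)$ with $f_j\in\ell^\infty(\Z)$. This functional is positive. Indeed, if all the $f_j$ take finitely many values, then a nonnegative function of this form is a nonnegative combination of indicators of product sets. The general case follows by approximating each $f_j$ uniformly. Moreover, $\sigma_{i,r}(1)=1$, and \eqref{eq:bracket} gives
\begin{equation}\label{eq:marginal}
\sigma_{i,r}\big(u\mapsto f(u_j)\big)\le k\lambda_i(f)\qquad(f\ge0).
\end{equation}

\begin{definition}
A tuple $\mathbf S=(S_1,\ldots,S_k)\in\cS^k$ is \emph{large} if $\sigma(\mathbf S):=\sigma(1_{S_1},\ldots,1_{S_k})>0$. For $b\in\Z$, put
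\[
\mathbf S^b=\big(S_1\cap(S_2-b),\ \ldots,\ S_{k-1}\cap(S_k-b),\ S_k\big)\in\cS^k.
\]
\end{definition}

By Lemma \ref{lem:t}, the tuple $(A,\ldots,A)$ is large. The key step is the following.

\begin{proposition}\label{prop:step}
If $\mathbf S$ is large, then there are infinitely many $b\in\N$ such that $t+b\in S_1$ and $\mathbf S^b$ is large.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:general} assuming Proposition \ref{prop:step}]
We have $d^*(F)=0$ by Lemma \ref{lem:delta}. Starting from $\mathbf S^{(0)}=(A,\ldots,A)$, choose $b_1<b_2<\cdots$ such that $t+b_{n+1}\in S_1^{(n)}$ and $\mathbf S^{(n+1)}=(\mathbf S^{(n)})^{b_{n+1}}$ is large. Induction on $n$ shows that
\[
S_j^{(n)}=\Big\{x\in\Z\ :\ x+\sum_{l\in J}b_l\in A\ \text{ for all }J\subset[n]\text{ with }|J|\le k-j\Big\}.
\]
So $t+b_{n+1}+\sum_{l\in J}b_l\in A$ whenever $J\subset[n]$ and $|J|\le k-1$. This says that $t+\mathrm{FS}_k(B)\subset A$ for $B=\{b_1,b_2,\ldots\}$.
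\end{proof}

For the rest of the section, fix a large tuple $\mathbf S$ and put $G_j=P_01_{S_j}$. We will compare $\sigma(\mathbf S^b)$, suitably normalized, with
\[
H(b)=\big[T^t(G_1\cdot T^bG_2),\ \ldots,\ T^t(G_{k-1}\cdot T^bG_k),\ T^tG_k\big]\in[0,1].
\]

Both halves of the argument use the following count. For $a,g_0,\ldots,g_{k-1}:\Z\to\R$, with $a$ and $g_0$ supported on $I_i$, let
\[
\Lambda_i(a;g_0,\ldots,g_{k-1})=L_i^{-2}\sum_{h,z\in\Z}a(h)\prod_{j=0}^{k-1}g_j(z+jh).
\]
Only arguments in $[0,kL_i)$ contribute. Identify $\Z_{p_i}$ with $(-p_i/2,p_i/2)$, and restrict all the functions to this interval. Then $\Lambda_i$ equals $(p_i/L_i)^2=O(1)$ times the corresponding average over $(h,z)\in\Z_{p_i}^2$. The $k+1$ forms $h,z,z+h,\ldots,z+(k-1)h$ are pairwise independent, so Lemma \ref{lem:gvn} applies with $s=k$.

\subsection{The main term}

\begin{lemma}\label{lem:main}
There is $\beta>0$ such that the set $Y=\{n\in S_1:H(n-t)\ge\beta\}$ has $\delta(Y)>0$.
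\end{lemma}

\begin{proof}
By Proposition \ref{prop:structure}(2), it suffices to show that $\lambda_0(1_{S_1}\cdot T^{-t}H)>0$, since we can then take $\beta$ to be half of this number.

Let $\alpha=\sigma(\mathbf S)$ and $0<\epsilon\le\alpha/(2k^2)$. Let $\psi_j$ be an $\epsilon$-model of $S_j$, and put
\[
w(m)=\prod_{j=1}^k\psi_j(t+jm),\qquad H'(b)=\M_m\,w(m)\prod_{j=1}^{k-1}\psi_{j+1}(t+jm+b).
\]
By \eqref{eq:bracket}, we have $\M(w)\ge\alpha/2$ and $\norm{H-H'}_\infty\le2k^2\epsilon$.

For $u\in\Z$, let $f_u=\nu_i\cdot T^u1_{S_1}-1_{I_i}\cdot T^u\psi_1$. In the definition of $H'$, replace $m$ by $m+h$ and average over $h\in I_i$. This gives
\[
L_i^{-1}\sum_zf_u(z)H'(u+z-t)=\M_m\,\Lambda_i\big(1_{I_i}T^mw;\ f_u,\ T^{u+m}\psi_2,\ \ldots,\ T^{u+(k-1)m}\psi_k\big).
\]
By Lemma \ref{lem:gvn} with all $\mu_j=1$, and by \eqref{eq:norms}, the right side is $O(\err_i^{S_1,\psi_1}(u))$. In other words,
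\[
\Av_i(1_{S_1}\cdot T^{-t}H')(u)=\E_{b\in u-t+I_i}\M_m\Theta(b,m)+O\big(\err_i^{S_1,\psi_1}(u)\big),
\]
where
\[
\Theta(b,m)=w(m)\prod_{j=0}^{k-1}\psi_{j+1}(t+jm+b).
\]
Apply $\lambda_i$ and let $i\to\infty$. By (N1) and the definition of an $\epsilon$-model,
\begin{equation}\label{eq:mainterm}
\lambda_0(1_{S_1}\cdot T^{-t}H)=\M(\Theta)+O(\epsilon).
\end{equation}

The substitution $b=m+d$ preserves F\o lner sequences in $\Z^2$, and so it preserves the mean of $\Theta$. Keep only the terms with $d=k!\,e$. The numbers $0$ and $k!/j$, $1\le j\le k$, are distinct, and all factors lie in $[0,1]$. Therefore
\[
\Theta(m+k!\,e,m)=w(m)\prod_{j=1}^k\psi_j\Big(t+j\Big(m+\frac{k!}je\Big)\Big)
\ge w(m)\prod_{j=1}^kw\Big(m+\frac{k!}je\Big)\ge\prod_{a=0}^{k!}w(m+ae).
\]
By (N5), $\M(\Theta)\ge c(k!,\alpha/2)/k!$. This bound does not depend on $\epsilon$, so the lemma follows from \eqref{eq:mainterm} on taking $\epsilon$ small.
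\end{proof}

\subsection{Return to the sparse set}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Take $\beta$ and $Y$ from Lemma \ref{lem:main}, and let $\kappa=\delta(Y)/2$. These depend only on $\mathbf S$. Now let $\epsilon>0$ be small in terms of $\beta$, $\kappa$ and $k$. Let $\psi_j$ be an $\epsilon$-model of $S_j$, and abbreviate $\err_i^{(j)}=\err_i^{S_j,\psi_j}$.

For infinitely many $i$ there is $v\in V_i$ with $\E_{z\in F_i}1_Y(v+z)\ge\kappa$. Fix such $i$ and $v$, with $i$ large, and write $L,I,\rho,\nu,p$ for $L_i,I_i,\rho_i,\nu_i,p_i$. Below, $o(1)$ refers to $i\to\infty$. We will prove that
\begin{equation}\label{eq:goal}
\rho^{-(k-1)}\,\E_{z\in F_i}1_Y(v+z)\,\sigma(\mathbf S^{v+z-t})\ge\beta\kappa-O(\epsilon)-o(1).
\end{equation}
This suffices. For large $i$ the right side is positive, so some $b=v+z-t$ has $t+b\in Y\subset S_1$ and $\mathbf S^b$ large. Moreover $b\ge v-t$ tends to infinity with $i$.

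\smallskip
\noindent\textbf{Step 1: two counts.}
For $r,u\in\Z^k$ and $1\le j<k$, define
\begin{align*}
a(h)&=1_I(h)\prod_{l=1}^k\nu(r_l+lh)\,1_{S_l}(u_l+r_l+lh),\\
g_0(z)&=\nu(z)1_Y(v+z),\\
g_j(z)&=\big(\nu(y)+\nu(y-L)\big)\,1_{S_{j+1}}(u_j+v+y),\\
g_j'(z)&=1_{[0,2L)}(y)\,\psi_{j+1}(u_j+v+y),
\end{align*}
where in the last two lines $y=r_j+z-t$. Put
\[
\Lambda_r(u)=\Lambda_i(a;g_0,g_1,\ldots,g_{k-1}),\qquad\Lambda_r'(u)=\Lambda_i(a;g_0,g_1',\ldots,g_{k-1}').
\]
Both are finite sums of products of bounded functions of the separate coordinates $u_j$. Both vanish unless $r$ lies in $\mathcal R=(-kL,L)^k$. Let
\[
\Sigma=L^{-k}\sum_{r\in\Z^k}\sigma_{i,r}(\Lambda_r),\qquad\Sigma'=L^{-k}\sum_{r\in\Z^k}\sigma_{i,r}(\Lambda_r').
\]

For fixed $h$, change variables from $r$ to $r+(h,2h,\ldots,kh)$. By \eqref{eq:sigma} this does not alter $\sigma_{i,r}$, and afterwards the summand no longer depends on $h\in I$. The factors $\nu(r_l)$ and $\nu(z)$ turn the sums over $r$ and $z$ into averages over $F_i^k$ and $F_i$. Write $b=v+z-t$, so that $u_j+v+y=u_j+r_j+b$. Since $\nu(y)+\nu(y-L)\le\rho^{-1}$, positivity and \eqref{eq:sigma} give
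\begin{align}
\Sigma&\le\rho^{-(k-1)}\,\E_{z\in F_i}1_Y(v+z)\,\E_{r\in F_i^k}\,\sigma_{i,r}\Big(u\mapsto\prod_{j=1}^k1_{S_j}(u_j+r_j)\prod_{j=1}^{k-1}1_{S_{j+1}}(u_j+r_j+b)\Big)\notag\\
&=\rho^{-(k-1)}\,\E_{z\in F_i}1_Y(v+z)\,\sigma(\mathbf S^b).\label{eq:upper}
\end{align}

Make the same change of variables in $\Sigma'$. If $z\in F_i$, $z\ge t$ and $r_j\in F_i$, then $r_j+z-t\in[0,2L)$. For such $z$, the average over $r$ is therefore
\[
\sigma\big(1_{S_1}T^b\psi_2,\ \ldots,\ 1_{S_{k-1}}T^b\psi_k,\ 1_{S_k}\big).
\]
Since $P_0(1_{S_j}T^b\psi_{j+1})=G_jT^b\psi_{j+1}$, this is at least $H(b)-k^2\epsilon$ by \eqref{eq:bracket}. The terms with $z<t$ are nonnegative and form a proportion $o(1)$ of $F_i$. Finally, $H(b)\ge\beta$ when $v+z\in Y$. Hence
\begin{equation}\label{eq:lower}
\Sigma'\ge\beta\kappa-k^2\epsilon-o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the two counts are close.}
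Fix $r\in\mathcal R$ and $u\in\Z^k$, and assume that $L\ge t$ and $i>k$. The functions $g_j$ and $g_j'$ are supported on the interval $t-r_j+[0,2L)$, which lies in $(-p/2,p/2)$. Split it into two halves. By \eqref{eq:norms} and the triangle inequality,
\[
\norm{g_j-g_j'}_{U^k}\le\err_i^{(j+1)}(u_j+v)+\err_i^{(j+1)}(u_j+v+L).
\]
On $\Z_p$ we have the following majorants, all bounded by $R=\rho^{-k}$.
\begin{itemize}
\item The function $a$ is majorized by $W_r(h)=\prod_{l=1}^k\tilde\nu_i(r_l+lh)$.
\item The function $g_0$ is majorized by $\tilde\nu_i$, and each $g_j'$ by $1$.
\item The function $g_j$ is majorized by the function equal to $\nu(y)+\nu(y-L)$ when $y=r_j+z-t\in[0,2L)$, and to $1$ elsewhere. By (T2), its $U^k$-distance from $1$ is at most $2\rho^i$.
\end{itemize}
Replace $g_j$ by $g_j'$ one index at a time, each time using Lemma \ref{lem:gvn} with $f_0=g_j-g_j'$. We obtain
\[
|\Lambda_r(u)-\Lambda_r'(u)|\ll\sum_{j=1}^{k-1}\Big(\err_i^{(j+1)}(u_j+v)+\err_i^{(j+1)}(u_j+v+L)\Big)+\rho^{-O(1)}\big(\rho^i+\norm{W_r-1}_{U^k}\big)^{c_k}.
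\]

Apply the positive functional $\sigma_{i,r}$ to this inequality, use \eqref{eq:marginal}, and sum over $r\in\mathcal R$. The set $\mathcal R$ maps injectively to $\Z_p^k$, and $p\ll L$. By Jensen's inequality, Lemma \ref{lem:W} and \eqref{eq:nutilde}, the last term contributes $O(\rho^{c_ki-O(1)})=o(1)$. Thus
\[
|\Sigma-\Sigma'|\ll\sum_{j=2}^k\Big(\lambda_i(T^v\err_i^{(j)})+\lambda_i(T^{v+L}\err_i^{(j)})\Big)+o(1).
\]
By (T3), $v$ is a multiple of $L_{i+1}$ and $v\le q_{i+1}L_{i+1}/i$. So by \eqref{eq:period}, removing the shift by $v$ costs $O(1/i)$, and removing the shift by $L=L_i$ costs $O(1/q_i)$. As $\psi_j$ is an $\epsilon$-model of $S_j$, we conclude that $|\Sigma-\Sigma'|\le O(\epsilon)+o(1)$. Together with \eqref{eq:upper} and \eqref{eq:lower}, this proves \eqref{eq:goal}.
\end{proof}

This completes the proof of Proposition \ref{prop:general}, and with it the proof of Theorem \ref{thm:A}.

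\section{Sums of powers of four and proof of Theorem \ref{thm:B}}\label{sec:proofB}

The obstruction in $F_{\mathrm{IP}}$ is that two of its elements are always added without carries.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $n=\sum_{j\ge1}a_j4^j\in F_{\mathrm{IP}}$, with $a_j\in\{0,1\}$, put
\[
\iota(n)=\sum_{j\ge1}a_j2^{j-1},\qquad s_m(n)=a_1+\cdots+a_m.
\]
The map $\iota$ is an increasing bijection from $F_{\mathrm{IP}}$ to $\N$, and $s_m(n)$ depends only on $\iota(n)$ modulo $2^m$. Call $n$ \emph{$m$-atypical} if $\iota(n)\ge2^m$ and $|s_m(n)-m/2|>m/10$.

The interval $[2^m,N]$ is covered by $\lfloor N/2^m\rfloor$ complete residue systems modulo $2^m$. By Hoeffding's inequality, at most $2e^{-m/50}N$ of the first $N$ elements of $F_{\mathrm{IP}}$ are therefore $m$-atypical. Choose $m_0$ with $\sum_{m\ge m_0}2e^{-m/50}\le\epsilon$, and let $A$ be the set of elements that are not $m$-atypical for any $m\ge m_0$. Then $\underline d_{F_{\mathrm{IP}}}(A)\ge1-\epsilon$.

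Suppose that $B+C\subset A$ with $B,C$ infinite, and fix $b_0\in B$ and $c_0\in C$. Given $m\ge m_0$, choose $b\in B$ and $c\in C$, both at least $4^{m+1}$. Neither side of the identity
\[
(b+c)+(b_0+c_0)=(b+c_0)+(b_0+c)
\]
involves a carry in base $4$, because the four bracketed numbers lie in $F_{\mathrm{IP}}$. Comparing digits gives
\[
s_m(b_0+c_0)=s_m(b+c_0)+s_m(b_0+c)-s_m(b+c)\ge\frac{2m}5+\frac{2m}5-\frac{3m}5=\frac m5.
\]
This is false for large $m$, since the left side is bounded.
\end{proof}

\section{Open questions}\label{sec:questions}

The sets in Theorem \ref{thm:A} can be arbitrarily thin. We do not know whether they can be as large as zero density allows.

\begin{question}
Let $\omega:\N\to\N$ tend to infinity. Is there a set $F$ with the properties in the first assertion of Theorem \ref{thm:A} such that $|F\cap[N]|\ge N/\omega(N)$ for all large $N$?
\end{question}

Our construction is random, and Theorem \ref{thm:B} excludes the simplest set defined by digits. The obstruction in its proof disappears when only a vanishing proportion of the digits is forbidden.

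\begin{question}
Let $F$ be the set of integers $\sum_{j=1}^na_j\,j!$ with $n\in\N$ and $1\le a_j\le j$. Does every $A\subset F$ with $\overline d_F(A)>0$ contain $B+C$ for some infinite $B,C\subset\N$?
\end{question}

Finally, a set built on a uniform tower works for all $k$ at once, which leaves open whether different values of $k$ can be separated.

\begin{question}
Suppose that every subset of $F$ of positive upper relative density contains a sum of two infinite sets. Must every such subset contain a sum of three infinite sets?
\end{question}

\appendix

\section{Proofs of Lemmas \ref{lem:gvn} and \ref{lem:W}}\label{sec:appendix}

Write $\Delta_af=f\cdot T^af$. We have $\E_a\norm{\Delta_af}_{U^{s-1}}^{2^{s-1}}=\norm f_{U^s}^{2^s}$, and so by H\"older's inequality
\begin{equation}\label{eq:derivative}
\E_{a\in\Z_p}\norm{\Delta_af}_{U^{s-1}}\le\norm f_{U^s}^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gvn}]
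Let $\Lambda$ be the average in the statement. We may assume that $\eta\le R$, since $|\mu_j-1|\le R$. Write $\mathcal E$ for any quantity bounded by $CR^C\eta^c$, with $C,c>0$ depending only on $s$. We use induction on $s$. For $s=1$,
\[
|\Lambda|=|\E f_0|\,|\E f_1|\le\norm{f_0}_{U^1}(1+\eta)\le\norm{f_0}_{U^1}+R\eta.
\]

Let $s\ge2$. Choose $y\ne0$ with $\ell_s(y)=0$. Then $a_j=\ell_j(y)\ne0$ for $j<s$. Replace $z$ by $z+ay$, average over $a\in\Z_p$, and apply the Cauchy--Schwarz inequality with weight $\mu_s$. As $\E\mu_s\le1+\eta$, this gives
\[
\Lambda^2\le(1+\eta)\,\E_a\E_z\,\mu_s(\ell_s(z))\prod_{j=0}^{s-1}\Delta_{aa_j}f_j(\ell_j(z)).
\]
If all the $\mu_j$ equal $1$, we may take $\eta=0$. The induction hypothesis and \eqref{eq:derivative} then yield the classical bound $|\Lambda|\le\norm{f_0}_{U^s}$.

In general, apply this classical bound for each $a$, with $\mu_s-1$ in the role of $f_0$ and the other functions divided by $R^2$. It shows that replacing $\mu_s$ by $1$ changes the average by at most $R^{2s}\eta$. Hence
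\[
\Lambda^2\le\E_a\Big|\E_z\prod_{j=0}^{s-1}\Delta_{aa_j}f_j(\ell_j(z))\Big|+\mathcal E.
\]
For $1\le j<s$, we have $|\Delta_{aa_j}f_j|\le\Delta_{aa_j}\mu_j\le R^2$. The identity
\[
\Delta_a\mu-1=\Delta_a(\mu-1)+(\mu-1)+T^a(\mu-1)
\]
and \eqref{eq:derivative} give $\E_a\norm{\Delta_{aa_j}\mu_j-1}_{U^{s-1}}\le\eta^2+2\eta$. By the induction hypothesis, Jensen's inequality and \eqref{eq:derivative},
\[
\Lambda^2\le\E_a\norm{\Delta_{aa_0}f_0}_{U^{s-1}}+\mathcal E\le\norm{f_0}_{U^s}^2+\mathcal E.
\]
Taking square roots finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $g=\mu-1$. By telescoping, $W_r(h)-1$ is the sum over $1\le j\le k$ of $g(r_j+jh)w_j(h)$, where $w_j(h)=\prod_{l<j}\mu(r_l+lh)$. The function $w_j$ is bounded by $R^k$ and does not depend on $r_j$. Expand the Gowers norm and average over $r_j$ first. Since $j$ is invertible modulo $p$,
\[
\E_{r_j}\norm{g(r_j+j\,\cdot)\,w_j}_{U^k}^{2^k}
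\le R^{k2^k}\,\E_{a\in\Z_p^k}\big|\E_x\Delta_{a_1}\cdots\Delta_{a_k}g(x)\big|
\le R^{k2^k}\norm g_{U^{k+1}}^{2^k},
\]
where the last step is the Cauchy--Schwarz inequality. The lemma follows from H\"older's inequality and the triangle inequality.
\end{proof}

\end{document}
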